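\documentclass{amsart}

\usepackage{a4wide,amssymb}

\newcommand{\stm}[2]{\subsection{#1}\label{#2}}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbf V}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\then}{\Rightarrow}

\begin{document}

\title{Translations and nilpotence of Maltsev theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short self-contained proof is given of the theorem of Jibladze and Pirashvili
comparing linear extensions of Maltsev theories with abelian and central
extensions of their models, and of the resulting description of nilpotent
Maltsev theories by towers of linear extensions. Both kinds of extension are
read off from the same groups of translations. For extensions by arbitrary
natural systems, the abelianness condition in the theorem turns out to be
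redundant.
\end{abstract}

\maketitle

\section*{Introduction}

Square zero extensions of rings have two counterparts in general algebra. For
theories these are the linear extensions of Baues and Wirsching \cite{bw}; for
models, the abelian and central extensions of commutator calculus
\cite{smith,fm}. Jibladze and Pirashvili determined how the two are related in
the presence of a Maltsev operation \cite[Theorem 3.6]{jp}. They deduced that
the $n$-nilpotent Maltsev theories are those reached from an abelian Maltsev
theory by $n-1$ linear extensions by bifunctors \cite[Corollary 3.8]{jp}.

The purpose of this paper is to prove both results, in full, directly from the
definitions (Theorem \ref{main} and Corollary \ref{nil}). The classification of
abelian theories in the last section of \cite{jp} is independent of them and is
not discussed.

The argument in \cite{jp} goes through internal torsors. Groups are constructed
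as quotients of sets of pairs; the Maltsev operation is shown by a calculation
to be a functor; the groups of a natural system are glued into a bifunctor
along coherent isomorphisms; and arbitrary models are reached from finitely
generated free ones through filtered colimits and pushouts. None of these steps
will be needed. Our groups consist of the permutations $z\mapsto p(x,y,z)$,
with $p$ a Maltsev operation. They act freely, so the homomorphisms between
them are uniquely determined, and hence functorial. The bifunctor is obtained
by letting $z$ run through a whole hom-set instead of a single fibre. Existence
of these groups is expressed by one identity, which passes from free models to
all others by substitution. For natural systems this identity is a special case
of the condition $\diamondsuit$ of \cite{jp}. This gives a sharper statement:
a full morphism is a linear extension as soon as it satisfies $\diamondsuit$
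(Corollary \ref{sharp}).

The ingredients are not new. Proposition \ref{cent} belongs to classical
commutator theory \cite{smith,gumm,fm,pedicchio}, and Lemma \ref{inst} rests on
the familiar fact that reflexive compatible relations in a Maltsev variety are
congruences (see \cite{bgj}); both are proved below. Proposition \ref{lift} and
Corollary \ref{clem}, together with the ideas of their proofs, come from
\cite[2.7 and 3.7]{jp}. That nilpotence of a given class is an equational
condition is also well known; see \cite{fm} and, for a categorical form,
\cite{bb}. Close to our bifunctor is the difference clonoid of a single central
extension, studied by Kompatscher \cite{kompatscher}, who credits Mayr, and by
Wynne \cite{wynne}. There, too, differences of term operations act through the
Maltsev term. Linear extensions of $\infty$-categorical Maltsev theories,
including a version of \ref{lift}, are treated in \cite{bp}. We know of no
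proof of \ref{main} or \ref{nil} other than the original one.

A word on notation. A \emph{Maltsev operation} is a ternary operation, written
$[x,y,z]$, with $[x,y,y]=x=[y,y,x]$. Letters may stand for tuples, to which
relations and the Maltsev operation are applied componentwise. The total
relation on a set is $\nabla$. Equivalence classes are non-empty, but algebras
and hom-sets may be empty. ``Operation'' always means term operation.

\section{Extensions as free actions}

When an abelian group acts freely on a set and $x,y$ lie in one orbit, $x-y$
denotes the group element with $(x-y)+y=x$.

\stm{Definition}{aff}
Let abelian groups $A$, $A'$ act freely on non-empty sets $C$, $C'$. A map
$\varphi:C\to C'$ is \emph{affine} if for each $\alpha\in A$ there is
$\varphi_*\alpha\in A'$ with
$$
\varphi(\alpha+z)=\varphi_*\alpha+\varphi z\quad\text{for all }z\in C.
$$
For equivalence relations $R\subseteq S$ on a set, an \emph{$(R,S)$-action}
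consists of a free action of an abelian group $A_C$ on each $S$-class $C$,
whose orbits are the $R$-classes contained in $C$.

\medskip

By freeness $\varphi_*\alpha$ is unique. Consequently $\varphi_*$ is additive,
and
$$
\varphi_*(x-y)=\varphi x-\varphi y,\qquad
(\psi\varphi)_*=\psi_*\varphi_*,\qquad \id_*=\id.
$$
Products of sets are given the componentwise action of the product of the
groups. An operation on a set with an $(R,S)$-action is called affine if it is
so on every product of $S$-classes.

Only the cases $S=R$ and $S=\nabla$ will occur, and they will be treated
together. \emph{In any statement with an alternative in parentheses, $S=R$ in
the first reading and $S=\nabla$ in the second.}

As in \cite{jp}, a surjection $M\to B$ in a variety $\V$ is an \emph{abelian
extension} if it is a torsor under an internal abelian group $A\to B$ of
$\V/B$, that is, if there is an action $A\times_BM\to M$ in $\V/B$ which is
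free and transitive on each fibre. It is a \emph{central extension} if the
group can be taken to be $B\times A\to B$, with $A$ an internal abelian group
of $\V$.

\stm{Lemma}{models}
{\sl
For a congruence $R$ on $M$, the map $M\to M/R$ is an abelian (central)
extension if and only if $M$ has an $(R,S)$-action for which all operations are
affine.}

\begin{proof}
An internal action is a homomorphism, so $f(\alpha+z)=f(\alpha)+f(z)$ for each
operation $f$; thus $f$ is affine. Conversely, let $f$ act on
$A=\coprod_CA_C$ by the maps $f_*$. Since $(-)_*$ respects projections and
substitution, $A$ is an algebra of $\V$ over $M/S$. Additivity of the $f_*$
says that the group structure is internal, and the equation defining $f_*$ says
that the action is a homomorphism. For empty $M$, use the trivial group.
\end{proof}

We turn to categories. A \emph{natural system} $D$ on a category $\B$ assigns
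an abelian group $D_u$ to each morphism $u$, and homomorphisms
$u\cdot(-):D_v\to D_{uv}$ and $(-)\cdot v:D_u\to D_{uv}$ to each composable
pair. These left and right actions are unital and associative, and commute
with each other. Let $P:\E\to\B$ be a full functor which is the identity on
objects. It is a \emph{linear extension} by $D$ if each $D_u$ acts freely and
transitively on $P^{-1}(u)$ in such a way that
\begin{equation}\label{dist}
(\alpha+f)(\beta+a)=\alpha\cdot Pa+Pf\cdot\beta+fa
\end{equation}
for composable $f,a$. The extension is \emph{untwisted} if $D$ comes from a
bifunctor $\B\op\times\B\to\mathbf{Ab}$, so that $D_u=D(X,Y)$ for $u:X\to Y$.
We write $a\equiv b$ for $Pa=Pb$.

\stm{Lemma}{cats}
{\sl
A full functor $P:\E\to\B$ which is the identity on objects is a linear
(untwisted) extension if and only if the hom-sets of $\E$ have $(R,S)$-actions,
with $R$ the relation $\equiv$, such that composition on either side with a
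fixed morphism is affine, and}
\begin{equation}\label{sq}
fa-fb=ga-gb\quad\text{whenever }f\equiv g,\ a\equiv b.
\end{equation}

\begin{proof}
Necessity follows from \eqref{dist} with $\alpha=0$ or $\beta=0$.

Conversely, write $f\cdot(-)$ and $(-)\cdot a$ for the homomorphisms induced by
composition. By functoriality of $(-)_*$ they are unital and associative and
commute. Equation \eqref{sq} says $f\cdot(a-b)=g\cdot(a-b)$. Adding $fb-ga$ to
both sides of \eqref{sq} gives $fa-ga=fb-gb$, that is,
$(f-g)\cdot a=(f-g)\cdot b$. Every group element is a difference, so the
homomorphisms depend only on $Pf$ and $Pa$. Thus we have a natural system
(a bifunctor) on $\B$. In the second reading one puts $D(X,Y)=0$ when
$\hom(X,Y)$ is empty; this is functorial, since no morphism of $\B\op\times\B$
leads from a pair with non-empty hom-set to a pair with empty one. Finally,
\[
(\alpha+f)(\beta+a)=\alpha\cdot(\beta+a)+f(\beta+a)
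=\alpha\cdot a+f\cdot\beta+fa.\qedhere
\]
\end{proof}

\section{Theories}

\subsection*{Recollections}
A \emph{theory} $\T$ is a category whose objects are the finite powers $X^n$,
$n\geqslant0$, of one object. Morphisms of theories are functors which are the
identity on objects and preserve the projections. The \emph{models} of $\T$,
its finite product preserving functors to sets, form a variety whose set of
$n$-ary operations is $\T(n)=\hom(X^n,X)$. This set is also the free model on
$n$ generators. An operation $f$ acts on a tuple $a\in\T(n)^k=\hom(X^n,X^k)$ by
$a\mapsto fa$, while the homomorphisms $\T(k)\to\T(n)$ are the maps
$f\mapsto fa$.

For a morphism $P:\T'\to\T$ and a $\T'$-model $M$, let $\eta_M:M\to M_P$ be the
universal homomorphism to a $\T$-model. For $M=\T'(n)$ it is the map
$P:\T'(n)\to\T(n)$, with kernel $\equiv$. So if all $\eta_M$ are surjective,
then $P$ is full. Conversely, if $P$ is full, then $\T$-models are the
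$\T'$-models satisfying the identities $u=v$ for $u\equiv v$. In this case
$\eta_M$ is the quotient by the congruence $R_M$ generated by the pairs
$(u(m),v(m))$, where $u\equiv v$ and $m$ is a tuple in $M$.

\subsection*{Maltsev theories}
A theory is \emph{Maltsev} if it contains a Maltsev operation. We fix an
arbitrary one.

\stm{Lemma}{inst}
{\sl
Let $P:\T'\to\T$ be full and $\T'$ Maltsev. Any finitely many pairs in $R_M$
are images of pairs $u_i\equiv v_i$ under a single homomorphism $\T'(n)\to M$.}

\begin{proof}
Let $R$ be the set of all pairs $(u(m),v(m))$ with $u\equiv v$. Finitely many
of them can be written with the same $m$, by concatenating the tuples and
adding dummy variables. So $R$ has the asserted property, and is a submodel of
$M^2$. It is reflexive and symmetric, and it is transitive because
$(x,z)=[(x,y),(y,y),(y,z)]$. Hence $R=R_M$.
\end{proof}

\stm{Proposition}{lift}
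{\sl
If a morphism of theories $P:\T'\to\T$ is a linear extension and $\T$ is
Maltsev, then so is $\T'$.}

\begin{proof}
Lift a Maltsev operation $p$ of $\T$ to $m$ in $\T'$. We repair the two
identities one at a time, using $(\alpha+f)a=\alpha\cdot Pa+fa$. Let $x,y$ be
the projections of $X^2$ and $x_1,x_2,x_3$ those of $X^3$. Put
$$
\alpha=x-m(x,y,y)\in D_x,\qquad m'=\alpha\cdot(p,x_3)+m.
$$
Then $m'(x,y,y)=\alpha\cdot(x,y)+m(x,y,y)=x$. Next put
$$
\beta=y-m'(x,x,y)\in D_y,\qquad m''=\beta\cdot(x_1,p)+m'.
$$
In the same way $m''(x,x,y)=y$. Moreover $\beta\cdot(x,x)=x-m'(x,x,x)=0$, so
$m''(x,y,y)=\beta\cdot(x,x)+m'(x,y,y)=x$.
\end{proof}

\section{Translations and nilpotence}

Let $R$, $S$ be congruences on a model $M$. As in \cite{fm}, $S$
\emph{centralizes} $R$, or their commutator is trivial, if
$$
t(a,c)=t(b,c)\ \then\ t(a,d)=t(b,d)
$$
for all operations $t$ and tuples $a\,R\,b$, $c\,S\,d$. One calls $R$
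\emph{abelian} if this holds for $S=R$, and \emph{central} if it holds for
$S=\nabla$. A model is \emph{$n$-nilpotent} if it has a central series of
length $n$. In other words, the $0$-nilpotent models are those with at most one
element, and $M$ is $(n+1)$-nilpotent if $M/R$ is $n$-nilpotent for some
central $R$. A model is \emph{abelian} if it is $1$-nilpotent. A theory is
$n$-nilpotent, or abelian, if all its models are.

\stm{Proposition}{cent}
{\sl
For congruences $R\subseteq S$ on a model $M$ of a Maltsev theory, the
following are equivalent:
\begin{itemize}
\item[a)] $S$ centralizes $R$;
\item[b)] for all operations $t$ and tuples $a\,R\,b$, $c\,S\,d$,
\begin{equation}\tag{$\square$}
t(b,d)=[t(b,c),t(a,c),t(a,d)];
\end{equation}
\item[c)] $M$ has an $(R,S)$-action for which all operations are affine.
\end{itemize}
Moreover, any action as in {\rm c)} satisfies}
\begin{equation}\label{act}
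(x-y)+z=[x,y,z]\quad\text{for }x\,R\,y\,S\,z.
\end{equation}

\begin{proof}
In a) and b) one may allow $t$ to contain parameters from $M$, by appending
them to both $c$ and $d$.

a) $\then$ b): Let $e$ be the right hand side of $(\square)$, and put
$$
s(\xi,\zeta)=\bigl[t(\xi,\zeta),\,[t(\xi,c),t(a,c),t(a,\zeta)],\,e\bigr].
$$
Then $s(a,c)=e=s(b,c)$, whence $s(a,d)=s(b,d)$. But $s(a,d)=e$ and
$s(b,d)=[t(b,d),e,e]=t(b,d)$.

b) $\then$ c): Let $C$ be an $S$-class. For $x\,R\,y$ in $C$ define the
\emph{translation} $\tau_{x,y}:C\to C$ by $z\mapsto[x,y,z]$. It maps each
$R$-class to itself and $y$ to $x$; also $\tau_{y,y}=\id$.

Let $\sigma=\tau_{x,y}$, $\tau=\tau_{x',y'}$ and $z,w\in C$. Apply $(\square)$
to $t(\xi,\xi',\zeta)=[\xi,y,[\xi',y',\zeta]]$, with $a=(y,y')$, $b=(x,x')$,
$c=z$, $d=w$. The result is
$$
\sigma\tau w=[\sigma\tau z,z,w].
$$
So $\sigma\tau$ is a translation. Taking $\tau=\id$ gives
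$\sigma w=[\sigma z,z,w]$, so a translation with a fixed point is the identity.
In particular $\tau_{y,x}\tau_{x,y}=\id$. Thus the translations form a group
$A_C$ acting freely on $C$, with the $R$-classes as orbits.

Now let $x\,R\,y\,S\,z$ and take $a=c=y$, $b=x$, $d=z$ in $(\square)$. For
$t(\xi,\zeta)=[\zeta,y,\xi]$, and for $t(\xi,\zeta)=f[\xi,y,\zeta]$ with $f$ an
operation and $x,y,z$ tuples, one gets respectively
$$
[z,y,x]=[x,y,z],\qquad f[x,y,z]=[fx,fy,fz].
$$
By the first equality,
$\sigma\tau z=[\sigma z,z,\tau z]=[\tau z,z,\sigma z]=\tau\sigma z$, so $A_C$
is abelian. The second says $f\tau_{x,y}=\tau_{fx,fy}f$, so $f$ is affine.

c) $\then$ a): One has
$$
t(b,c)-t(a,c)=t_*(b-a,0)=t(b,d)-t(a,d),
$$
which gives a). When $t$ is the Maltsev operation and $a=y$, $b=x$, $c=(y,y)$,
$d=(y,z)$, this reads $x-y=[x,y,z]-z$, which is \eqref{act}.
\end{proof}

By \ref{models}, then, $M\to M/R$ is an abelian (central) extension exactly
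when $R$ is abelian (central), and exactly when $(\square)$ holds.

\stm{Corollary}{free}
{\sl
Let $P:\T'\to\T$ be a full morphism of Maltsev theories. If $(\square)$ holds
in every $\T'(n)$, with $R$ the relation $\equiv$, then every $\eta_M$ is an
abelian (central) extension.}

\begin{proof}
By \ref{inst}, each instance of $(\square)$ for $R_M$ is a homomorphic image of
an instance in some $\T'(n)$. In the first reading lift the pairs $(a_i,b_i)$
and $(c_j,d_j)$; in the second, the pairs $(a_i,b_i)$, $(c_j,c_j)$ and
$(d_j,d_j)$.
\end{proof}

\stm{Theorem}{main}
{\sl
Let $P:\T'\to\T$ be a morphism of Maltsev theories. The following are
equivalent:
\begin{itemize}
\item[i)] $P$ is a linear (untwisted) extension;
\item[ii)] $\eta_M$ is an abelian (central) extension for every $\T'$-model
$M$, and
\begin{equation}\tag{$\diamondsuit$}
[fa,fb,gb]=ga\quad\text{for all }f\equiv g:X^k\to X,\ \ a\equiv b:X^n\to X^k.
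\end{equation}
\end{itemize}}

Regarding $a,b$ as homomorphisms $\T'(k)\to\T'(n)$ and $f,g$ as elements of
$\T'(k)$, one recovers the form of $\diamondsuit$ given in \cite{jp}. Since the
Maltsev operation was chosen arbitrarily, it makes no difference whether ii) is
required for one such operation or for all.

\begin{proof}
As $P$ preserves products, the $S$-classes in $\hom(X^n,X^k)=\T'(n)^k$ are the
products of $S$-classes in $\T'(n)$, and likewise for $R$, the relation
$\equiv$.

i) $\then$ ii): Take the actions of \ref{cats}. On a class
$C=C_1\times\dots\times C_k$ the action is the product action. Indeed, the
projections are affine, so each element of $A_C$ acts componentwise through an
element of $\prod A_{C_i}$; and any $(\alpha_i)\in\prod A_{C_i}$ arises in this
way, namely from $(\alpha_i+z_i)_i-z$ for any $z\in C$. Hence $\T'(n)$
satisfies c) of \ref{cent}, and therefore $(\square)$. By \ref{free}, all
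$\eta_M$ are abelian (central). By \eqref{act} and \eqref{sq},
$$
[fa,fb,gb]=(fa-fb)+gb=(ga-gb)+gb=ga.
$$

ii) $\then$ i): The $\eta_M$ are surjective, so $P$ is full. By \ref{models},
each $\T'(n)$ has an $(R,S)$-action with affine operations. Give
$\hom(X^n,X^k)$ the product action. The conditions of \ref{cats} may now be
checked componentwise. The map $a\mapsto fa$ is affine because $f$ is an
operation. The map $f\mapsto fa$ is affine because, by \eqref{act},
$$
((x-y)+z)a=[x,y,z]a=[xa,ya,za]=(xa-ya)+za.
$$
Finally, by \eqref{act} again, $\diamondsuit$ says $(fa-fb)+gb=ga$, which is
\eqref{sq}.
\end{proof}

In the first reading, the condition on the $\eta_M$ can be reduced to
surjectivity.

\stm{Corollary}{sharp}
{\sl
A morphism of Maltsev theories is a linear extension if and only if it is full
and satisfies $\diamondsuit$.}

\begin{proof}
By \ref{main} and \ref{free}, it suffices to derive from $\diamondsuit$ the
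identity $(\square)$ for $a\equiv b:X^n\to X^k$ and $c\equiv d:X^n\to X^l$. Let
$\xi,\zeta$ be the two projections of $X^k\times X^n$. Then $(\square)$ is the
instance of $\diamondsuit$ for the operations
$t(\xi,c\zeta)\equiv t(\xi,d\zeta)$ and the morphisms
$(b,\id)\equiv(a,\id):X^n\to X^k\times X^n$.
\end{proof}

\subsection*{Example}
In the second reading neither half of ii) can be omitted. For the morphism from
the theory of modules over a ring $\Lambda$ to that of modules over
$\Lambda/I$, all $\eta_M$ are central, whereas $\diamondsuit$ means $I^2=0$.
For the morphism from the theory of groups of class at most $4$ to that of
groups of class at most $2$, take $[x,y,z]=xy^{-1}z$. Then $\diamondsuit$ says
that the value of a word in $\gamma_3$, the third term of the lower central
series, depends only on its arguments modulo $\gamma_3$. This holds since
$\gamma_5=1$. So the extension is linear. It is not untwisted, because
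$\gamma_3$ is not central in the free group of class $4$ and rank $2$.

\stm{Corollary}{clem}
{\sl
A morphism $P:\T'\to\T$ of Maltsev theories is an untwisted linear extension
provided that all $\eta_M$ are central extensions and all abelian $\T'$-models
are $\T$-models.}

\begin{proof}
Let $f,g,a,b$ be as in $\diamondsuit$, and let $A$ be the internal abelian
group acting on $\T'(n)$. The operations of $A$ are additive, so
$t(y,z)-t(x,z)$ does not depend on $z$, and $A$ is an abelian model. Hence $A$
is a $\T$-model, and $f$ and $g$ act on it in the same way. Therefore
$$
fa-fb=f_*(a-b)=g_*(a-b)=ga-gb.
$$
By \eqref{act} this is $\diamondsuit$, and \ref{main} applies.
\end{proof}

\stm{Corollary}{nil}
{\sl
Let $n\geqslant1$. A theory $\T$ is Maltsev and $n$-nilpotent exactly when
there are untwisted linear extensions of theories
$$
\T=\T_n\to\T_{n-1}\to\dots\to\T_1
$$
with $\T_1$ abelian and Maltsev.}

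\begin{proof}
Suppose such a tower is given. All $\T_i$ are Maltsev by \ref{lift}. By
\ref{main}, every $\T_{i+1}$-model has a central congruence whose quotient is a
$\T_i$-model. So $\T_i$ is $i$-nilpotent, by induction on $i$.

Conversely, let $\T$ be Maltsev and $n$-nilpotent. Let $\T_0$ be its quotient
by the identity $x_1=x_2$. Given a quotient $\T_i$ of $\T$, let $\T_{i+1}$ be
the quotient of $\T$ by all identities $(\square)$ in which $a,b,c,d$ are
tuples of operations in the same variables and $a=b$ holds in $\T_i$. In $\T_i$
both sides of such an identity equal $t(a,d)$, so there is a full morphism
$P_i:\T_{i+1}\to\T_i$. By \ref{free}, its maps $\eta_M$ are central extensions.
In particular $\T_1$ is abelian.

Every $i$-nilpotent $\T$-model is a $\T_i$-model. This is clear for $i=0$. For
the inductive step, let $R$ be central in $M$, with $M/R$ a $\T_i$-model. If
$a=b$ holds in $\T_i$, then the values of $a$ and $b$ at any tuple in $M$ are
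$R$-related. So $M$ satisfies the identities defining $\T_{i+1}$, by
\ref{cent}.

Applied to the free models of $\T$, this shows that $\T_n=\T$. It also shows
that abelian models, being $i$-nilpotent for all $i\geqslant1$, are
$\T_i$-models for all $i\geqslant1$. By \ref{clem}, the morphisms
$P_1,\dots,P_{n-1}$ are untwisted linear extensions.
\end{proof}

\end{document}
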